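\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Jm}{J_{\min}}
\newcommand{\Jl}{J_{\mathrm{lin}}}
\newcommand{\Jq}{J_{\mathrm{lat}}}
\newcommand{\risk}{\mathcal{R}}

\title{The finite-dimensional Witsenhausen counterexample to within a factor of five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Grover, Park and Sahai proved that linear and lattice-based strategies solve the vector Witsenhausen problem to within a factor of $1600$, uniformly over the vector length and the other parameters. In this paper the factor is reduced to $5$. As the length grows it improves to $5/2+o(1)$, still uniformly over the other parameters, and for the strategies considered it cannot be reduced to $1.9$. The proof uses two new lower bounds on the cost. We then show that the factor tends to one as the control weight tends to zero, provided the quantizer need not be a lattice. In this limit the optimal cost is asymptotic to the cost of quantizing the initial state with the best channel code, uniformly over the length and the variance of the initial state. In two dimensions, with a sufficiently large variance, the hexagonal lattice is asymptotically optimal.
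\end{abstract}

\section{Introduction}
Witsenhausen's counterexample~\cite{Wit} is a two-stage LQG problem in which nonlinear control beats every linear law. The first controller can move the state so as to make it easier for the second to estimate. Mitter and Sahai~\cite{MS} showed that quantizing the state can gain an unbounded factor over linear control. This raises the question of how far quantization itself is from optimal.

In the limit of infinite vector length, Grover and Sahai~\cite{GS} showed that the loss is at most a constant factor. For strategies based on dirty-paper coding, Grover, Wagner and Sahai~\cite{GWS} found numerically that the factor is at most $1.3$. Their lower bounds do not depend on the length $m$. At any fixed $m$ they are loose by an unbounded factor as the control weight $k^2$ tends to zero.

Grover, Park and Sahai~\cite{GPS} removed this difficulty with a sphere-packing argument. Their main theorem says that the better of a linear and a lattice-based strategy is within a factor $100\xi^2$ of optimal, where $\xi$ is the packing-covering ratio of the lattice. This gives $100$ for $m=1$, about $400$ for large $m$, and $1600$ for all $m$. For $m=1$ they also report a numerical factor of $8$.

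Later work has sharpened the scalar picture in particular regions. Ajorlou and Jadbabaie~\cite{AJ} construct locally optimal quantizer-like strategies. Lu and Li~\cite{LL} determine when linear control is optimal. Quartz, Shevchenko, De Sterck and Liu~\cite{QSDL} find the optimal cost to within $0.01\%$ at the usual benchmark parameters. We know of no earlier improvement of the uniform constant of~\cite{GPS}.

We prove that a factor of $5$ suffices for all lengths and all parameters. Thus the proved constant in every dimension is smaller than the one previously computed for the scalar problem. Section~\ref{sec:not} states the problem. Section~\ref{sec:lat} analyzes lattice strategies, which here use a shifted lattice and a soft decoder. Section~\ref{sec:low} gives two lower bounds. The first refines the test-noise method of~\cite{GPS}. The second shows that the states which can be estimated well cluster around the points of a sphere packing, and then applies an inequality of Blichfeldt~\cite{Bli}. Section~\ref{sec:ratio} compares the bounds. The comparison reduces to a few evaluations that can be done on a calculator.

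The same section shows that these strategies do lose a constant factor at moderate $k$. For small $k$, where linear control can be arbitrarily bad, Section~\ref{sec:small} shows that quantization with a suitable codebook loses nothing to first order. The rate of convergence depends on neither the length nor the variance. Section~\ref{sec:conc} lists what remains open.

\section{Notation and problem statement}\label{sec:not}
The initial state $X_0\sim\mathcal N(0,\sigma^2I_m)$ and the noise $Z\sim\mathcal N(0,I_m)$ are independent. A strategy is a pair of Borel maps $f,g:\R^m\to\R^m$. The first controller moves the state to $X=f(X_0)$. The second observes $Y=X+Z$ and forms the estimate $\widehat X=g(Y)$. We write $|\cdot|$ for the Euclidean norm, and $\|A\|^2=\frac1m\E|A|^2$ for a random vector $A$. For $k,\sigma>0$ the cost is
\[
J=k^2P+D,\qquad P=\|X-X_0\|^2,\qquad D=\|X-\widehat X\|^2,
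\]
and $\Jm$ is its infimum over all strategies. The risk of $g$ at a state $x$ is $\risk(x)=\E|x-g(x+Z)|^2$, so that $mD=\E\risk(X)$.

The density of $Z$ is $f_Z$. The scalar standard Gaussian density is $\varphi$ and its upper tail is $Q$. The distance from $x$ to a set $C$ is $d(x,C)$. Throughout,
\[
a=\frac m2,\qquad \kappa=\frac{k^2}{1+k^2},\qquad
\gamma_m=\frac{e\,\Gamma(a+1)^{1/a}}{a+1}.
\]
The sequence $\gamma_m$ decreases from $\gamma_1=\pi e/6<1.424$ to $1$. Indeed, $\ln\Gamma(a+1)-a\ln(a+1)$ vanishes at $a=0$ and is concave, because $(\ln\Gamma)''(z)<1/z+1/z^2$. The limit follows from Stirling's formula.

Let $\Jl$ be the least cost of a linear strategy $X=\lambda X_0$, $\widehat X=\beta Y$. The choices $\lambda=1$, $\beta=0$ and $\beta=1/2$, each with the other gain optimized, give
\begin{equation}\label{eq:lin}
\Jl\le\min\left\{\frac{\sigma^2}{1+\sigma^2},\ \kappa\sigma^2,\ \frac{k^2\sigma^2}{4k^2+1}+\frac14\right\}.
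\end{equation}

Both the upper and the lower bounds involve the minimum mean-square error $\omega(r)$ for two equally likely states $x,x'$ with $|x-x'|=2r$:
\begin{equation}\label{eq:omega}
\omega(r)=\frac{|x-x'|^2}{2}\int_{\R^m}\frac{f_Z(y-x)f_Z(y-x')}{f_Z(y-x)+f_Z(y-x')}\,dy
=r^2\varphi(r)\int_{\R}\frac{e^{-z^2/2}}{\cosh rz}\,dz .
\end{equation}
It satisfies
\begin{equation}\label{eq:omegabounds}
\underline\omega(r):=\frac{r^2e^{-r^2/2}}{\sqrt{1+r^2}}\le\omega(r)\le\pi r^2Q(r)\le\pi r\varphi(r).
\end{equation}
The first inequality follows from $\cosh u\le e^{u^2/2}$. For the others, write $Q(r)=\varphi(r)\int_0^\infty e^{-rz-z^2/2}dz$. On $(0,\infty)$ the function $2/\cosh(rz)-\pi e^{-rz}$ has integral zero, and is first negative and then positive. Its integral against the decreasing function $e^{-z^2/2}$ is therefore nonpositive.

\section{Lattice-based strategies with soft decoding}\label{sec:lat}
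\begin{definition}[Lattice cost]
For a full-rank lattice $\Lambda\subset\R^m$ with Voronoi cell $\mathcal V$, let $U$ be uniform on $\mathcal V$ and put
\[
g_\Lambda(y)=\frac{\sum_{c\in\Lambda}c\,f_Z(y-c)}{\sum_{c\in\Lambda}f_Z(y-c)},\qquad
P_\Lambda=\|U\|^2,\qquad D_\Lambda=\|g_\Lambda(Z)\|^2 .
\]
The \emph{lattice cost} is $\Jq=\inf_\Lambda(k^2P_\Lambda+D_\Lambda)$.
\end{definition}

In the corresponding strategy, the first controller moves $X_0$ to the nearest point of a translate $\Lambda+u$, and the second outputs $u+g_\Lambda(Y-u)$. Since $g_\Lambda(y+c)=g_\Lambda(y)+c$ for $c\in\Lambda$, the estimation error is $g_\Lambda(Z)$. The average of $P$ over $u\in\mathcal V$ is $P_\Lambda$, so some fixed $u$ has $P\le P_\Lambda$. Hence $\Jm\le\Jq$. Like the upper bound of~\cite{GPS}, $\Jq$ does not depend on $\sigma$.

\begin{theorem}\label{thm:upper}
The bound $\Jq\le k^2pr^2+D(r)$ holds in each of the following cases.

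(a) For $m\ge1$ and $r\ge2.8$, with $p=1/3$ and $D(r)=6.3\,r^2Q(r)$.

(b) For $4\le m\le17$ and $e^{r^2/2}\ge30m^2$, with $p=\frac16+\frac1{m(m+1)}$ and $D(r)=6.3\,mr\varphi(r)$.

(c) For $m\ge4$ and $r>0$, with $p=\frac4{m-3}$ and $D(r)=\sqrt{2\pi}\int_r^\infty(\rho/r)^me^{-\rho^2/2}d\rho$.
\end{theorem}
\begin{IEEEproof}
Put $w_c(y)=f_Z(y-c)$. Folding $\R^m$ onto $\mathcal V$ gives
\begin{equation}\label{eq:fold}
mD_\Lambda=\int_{\mathcal V}\sum_c|c-g_\Lambda(y)|^2w_c\,dy
=\int_{\mathcal V}\frac{\sum_{c\ne c'}|c-c'|^2w_cw_{c'}}{2\sum_cw_c}\,dy .
\end{equation}
In each term replace the sum in the denominator by $w_c+w_{c'}$, and unfold. By~\eqref{eq:omega},
\begin{equation}\label{eq:union}
mD_\Lambda\le\sum_{c\in\Lambda\setminus\{0\}}\omega(|c|/2).
\end{equation}

(a) Take $\Lambda=2r\mathbb Z^m$, so $P_\Lambda=r^2/3$. The decoder acts coordinatewise, so we may apply~\eqref{eq:union} with $m=1$. Since $Q(jr)\le Q(r)e^{-(j^2-1)r^2/2}$, we get $D_\Lambda\le2\pi r^2\sum_{j\ge1}j^2Q(jr)\le6.3\,r^2Q(r)$.

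(b) Take the checkerboard lattice $\{x\in\mathbb Z^m:\sum x_i\text{ even}\}$, scaled by $\sqrt2r$. Its second moment is classical~\cite{CS}. Before scaling, round every coordinate to the nearest integer, at mean cost $m/12$. With probability $1/2$ the sum is odd, and we round the worst coordinate the other way, at mean extra cost $1/(m+1)$. Thus $P_\Lambda\le pr^2$.

There are $2m(m-1)$ integer vectors of squared norm $2$. An integer vector of squared norm $2j$ is a sum of $2j$ signed unit vectors. The number of such vectors is therefore at most $\binom{2m+2j-1}{2j}\le(2m+1)m^{2j-1}$. Here we used that the ratio of consecutive binomials is at most $(2m+2)(2m+3)/12\le m^2$. By~\eqref{eq:omegabounds} and~\eqref{eq:union},
\[
D_\Lambda\le\pi r\varphi(r)\Big(2(m-1)+(2m+1)\sum_{j\ge2}\sqrt j\,30^{1-j}\Big)\le2\pi mr\varphi(r),
\]
because the series is less than $0.05$.

(c) Let $\Lambda$ be Haar-random among the lattices whose covolume equals the volume of a ball of radius $2r$. Siegel's theorem~\cite{Sie} says that, for $h\ge0$, the mean of $\sum_{c\ne0}h(c)$ is $\int h$ divided by the covolume. The expected number of nonzero points with $|c|<2r$ is thus $1$. They occur in pairs $\pm c$, so the event $\mathcal G$ that there are none has probability at least $1/2$. By~\eqref{eq:union},
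\[
\E[D_\Lambda\mid\mathcal G]\le\frac2m\int_r^\infty\pi\rho\varphi(\rho)\,\frac{m\rho^{m-1}}{r^m}\,d\rho=D(r).
\]
For the first stage we use an argument of Ordentlich~\cite{Ord}. Let $n$ count the lattice points within distance $2r\sqrt v$ of $U$. Then $\E n=v^a$, and Siegel's theorem gives $\E n^2=v^a+v^{2a}$. By Cauchy--Schwarz, $\Pr(n=0)\le1/(1+v^a)$. For $v\ge1$ this is at most $v^{-a}-\frac12v^{-2a}$. Hence
\[
\E[mP_\Lambda\mid\mathcal G]\le4r^2\Big(1+2\int_1^\infty\frac{dv}{1+v^a}\Big)
\le4r^2\Big(1+\frac4{m-2}-\frac1{m-1}\Big)\le\frac{4mr^2}{m-3}.
\]
Some lattice has cost at most the conditional mean.
\end{IEEEproof}

We need two estimates of the integral in (c). Define the concave function $\mathcal E(x)=1+\ln x$ for $x\le1$ and $\mathcal E(x)=x$ for $x\ge1$. Then
\begin{align}
D(r)&\le\sqrt2\,\pi\,e^{-a\mathcal E(r^2/m)},\label{eq:Dc1}\\
D(r)&\le\sqrt{2\pi}\,\frac{r}{r^2-m}\,e^{-r^2/2}\qquad(r^2>m).\label{eq:Dc2}
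\end{align}
For~\eqref{eq:Dc1}, raise the exponent $m$ to $\max(m,r^2)$, integrate over $(0,\infty)$, and use $\Gamma(x+\frac12)\le\sqrt{2\pi}(x/e)^x$. For~\eqref{eq:Dc2}, bound the logarithm of the integrand by its tangent at $r$.

\section{Lower bounds on the cost}\label{sec:low}
The first bound follows~\cite{GPS} in testing the strategy against a noise stronger than $Z$. We use the test noise only to bound the information carried by the true channel. Bounds on mutual information under a constraint on the estimation error are also studied in~\cite{Dytso}. The device of rescaling the estimate is from~\cite{GWS}.

\begin{theorem}\label{thm:test}
For all parameters,
\begin{equation}\label{eq:L0}
\Jm\ge L_0:=\frac{\kappa\sigma^2}{1+\sigma^2}.
\end{equation}
Further, for $\nu>1$ and $0<N\le\nu/\gamma_m$, define $M$ by
\begin{equation}\label{eq:M}
\ln M=(a+1)(\nu-1)-a\ln N .
\end{equation}
Then
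\[
\Jm\ge L_1(\nu,N):=\min\left\{\frac1{2M},\ \frac{\sigma^2N}{(k^{-2}+2)(\sigma^2+\nu)}\right\}.
\]
\end{theorem}
\begin{IEEEproof}
Fix a strategy of finite cost. Put $v=\|X\|^2$ and $\delta=\min_{b\in\R}\|X_0-b\widehat X\|$. Taking $b=1$ gives $\delta\le\sqrt P+\sqrt D$.

If $v>0$, let $\theta$ be the angle between $X_0$ and $X$ in $L^2$, and let $bX$ be the projection of $X_0$ on $X$. Then $|b|\le\sigma/\sqrt v$, $\|X_0-bX\|=\sigma\sin\theta$ and $\sqrt v\sin\theta\le\sqrt P$. The triangle inequality gives $\sqrt v\,\delta\le\sigma(\sqrt P+\sqrt D)$, which is also true if $v=0$.

The Gaussian rate-distortion bound and data processing give $\delta^2\ge\sigma^2e^{-I(X;Y)/a}$, with information measured in nats. Combining the three bounds on $\delta$, for every $\nu\ge0$,
\begin{equation}\label{eq:geom}
(\sigma^2+\nu)(\sqrt P+\sqrt D)^2\ge(v+\nu)\delta^2\ge\sigma^2(v+\nu)e^{-I(X;Y)/a}.
\end{equation}
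Take $\nu=1$, and use $I(X;Y)\le a\ln(1+v)$ and $(\sqrt P+\sqrt D)^2\le J/\kappa$. This proves~\eqref{eq:L0}.

For the second bound we need a test noise.
\begin{lemma}\label{lem:noise}
There is a centered random vector $W$ with $\|W\|^2=\nu$, with differential entropy $h(W)\ge a\ln(2\pi eN)$, and with density at most $Mf_Z$.
\end{lemma}
The proof is in the Appendix. Take $W$ independent of $(X_0,Z)$ and let $Y'=X+W$. The bound on the density gives $\|X-g(Y')\|^2\le MD$. Since $Z$ is independent of $(X,Y')$,
\begin{align*}
I(X;Y)&\le I(X;Y')+I(X;Y\mid Y')\\
&\le h(Y')-h(W)+h\big(X-g(Y')+Z\big)-h(Z)\\
&\le a\ln\frac{v+\nu}{N}+a\ln(1+MD).
\end{align*}
Substituting in~\eqref{eq:geom},
\begin{equation}\label{eq:tradeoff}
(\sqrt P+\sqrt D)^2(1+MD)\ge\frac{\sigma^2N}{\sigma^2+\nu}.
\end{equation}
Suppose $J\le1/(2M)$. By Cauchy--Schwarz,
\[
(\sqrt P+\sqrt D)^2\le(k^{-2}+2)(J-D/2)\le(k^{-2}+2)J(1-MD).
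\]
The left side of~\eqref{eq:tradeoff} is then at most $(k^{-2}+2)J$, as required.
\end{IEEEproof}

For very small $k$ it is better to argue with pairs of states. Two-point bounds go back to Witsenhausen~\cite{Wit}, and the spacing of states of low risk is used in the scalar analysis of~\cite{QSDL}. In higher dimensions this spacing produces a sphere packing.

\begin{theorem}\label{thm:pack}
Let $\rho\ge2$ and $0<u<1$ satisfy
\begin{equation}\label{eq:cond}
2uk^2\sqrt{1+\rho^2}\,e^{\rho^2/2}\le1,
\end{equation}
and put $n=a+1-\rho^2/\sigma^2$. Then
\[
\Jm\ge L_2(\rho,u):=\frac{2\rho^2(u-u^n)}{m(k^{-2}+10)}.
\]
\end{theorem}
\begin{IEEEproof}
Fix a strategy and put $b=2\rho^2$. Minimizing over $g(y)$ separately for each $y$ gives
\begin{equation}\label{eq:pair}
\risk(x)+\risk(x')\ge2\omega(|x-x'|/2).
\end{equation}
Let $G=\{x:\risk(x)<k^2ub\}$. Condition~\eqref{eq:cond} says that $k^2ub\le\underline\omega(\rho)$. The function $\underline\omega$ is unimodal and $\underline\omega(1)>\underline\omega(2)$, so $\underline\omega\ge\underline\omega(\rho)$ on $[1,\rho]$. By~\eqref{eq:pair}, two points of $G$ are at distance less than $2$ or more than $2\rho\ge4$. Being at distance less than $2$ is thus an equivalence relation on $G$.

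The classes are bounded and separated, and $\risk$ is lower semicontinuous by Fatou's lemma. So we can choose a point of least risk in each class. These points form a $2\rho$-separated set $C$. If $x$ is in the class of $c\in C$, then~\eqref{eq:pair} gives $\risk(x)\ge\underline\omega(|x-c|/2)\ge|x-c|^2/10$. If $x\notin G$, then $\risk(x)\ge k^2ub$. In both cases, for every $x_0$,
\begin{equation}\label{eq:round}
k^2|x-x_0|^2+\risk(x)\ge\frac{\min\{d(x_0,C)^2,ub\}}{k^{-2}+10}.
\end{equation}

Any $j$ points of $C$ satisfy $\sum_i|x_0-c_i|^2\ge\frac1j\sum_{i<l}|c_i-c_l|^2\ge(j-1)b$. This gives Blichfeldt's inequality~\cite{Bli},
\[
\sum_{c\in C}(b-|x_0-c|^2)^+\le b .
\]
Let $H_c(b)=\E(b-|X_0-c|^2)^+$, so that $\sum_cH_c(b)\le b$. Substituting $x_0=c+\sqrt b\,w$ and symmetrizing,
\[
H_c(b)=\frac{e^{-|c|^2/2\sigma^2}}{(2\pi\sigma^2)^a}\,b^{a+1}\int_{|w|\le1}(1-|w|^2)\,e^{-b|w|^2/2\sigma^2}\cosh\frac{\sqrt b\,\langle c,w\rangle}{\sigma^2}\,dw .
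\]
When $b$ is replaced by $ub$, the hyperbolic cosine does not increase. The exponential in the integrand grows by a factor of at most $e^{(1-u)b/2\sigma^2}\le u^{-b/2\sigma^2}$. Thus $H_c(ub)\le u^nH_c(b)$ for every $c$, and
\[
\E\min\{d(X_0,C)^2,ub\}\ge ub-\sum_cH_c(ub)\ge b(u-u^n).
\]
Now average~\eqref{eq:round} with $x_0=X_0$ and $x=X$.
\end{IEEEproof}

\section{Linear and lattice-based strategies attain within a factor of five of the optimal cost}\label{sec:ratio}
Let $L$ be the supremum of $L_0$, $L_1(\nu,N)$ and $L_2(\rho,u)$ over all admissible choices.

\begin{theorem}[Constant-factor optimality]\label{thm:main}
For all $m\ge1$, $k>0$ and $\sigma>0$,
\[
L\le\Jm\le\min\{\Jl,\Jq\}\le5L .
\]
Moreover, $\sup_{k,\sigma}\min\{\Jl,\Jq\}/L\le5/2+o(1)$ as $m\to\infty$. In the other direction, $\min\{\Jl,\Jq\}>1.9\,\Jm$ at $k^2=1/2$, $\sigma=1.3$ for all large $m$.
\end{theorem}
\begin{IEEEproof}
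Put
\[
s=\min\{\sigma^2,\Jq/\kappa\},\qquad t=\kappa s,\qquad\text{so that}\quad k^2=\frac t{s-t}.
\]
By~\eqref{eq:lin}, $\min\{\Jl,\Jq\}\le t\le\Jq$. All our lower bounds are nondecreasing in $\sigma^2$, so we may replace $\sigma^2$ by $s$ in them. In each case of Theorem~\ref{thm:upper}, the inequality $t\le\Jq$ gives
\begin{equation}\label{eq:key}
1\le\frac{pr^2}{s-t}+\frac{D(r)}t .
\end{equation}
In particular,
\begin{equation}\label{eq:t}
p(r^2+2)\le s-t\quad\Longrightarrow\quad t\le\frac{r^2+2}2D(r)\quad\text{and}\quad k^2\le\frac{D(r)}{2p}.
\end{equation}
We first prove the factor $5$.

\textit{Case 1}: $\kappa\ge1/5$ or $s\le4$.\\
We have $L_0\ge\kappa\Jl$ by~\eqref{eq:lin}, and $L_0\ge t/(1+s)$. One of these gives the claim.

In the remaining cases $\kappa<1/5$ and $s>4$. Apply Theorem~\ref{thm:upper}(a) with $r=2.8$. Since $Q(2.8)<0.002556$, \eqref{eq:key} yields
\[
4<s\le\frac{2.6134}{1-\kappa}+\frac{0.1263}\kappa .
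\]
The right side is convex in $\kappa$, and is less than $4$ at $\kappa=1/8$ and at $\kappa=1/5$. Hence $\kappa<1/8$ and $s-t>3.5$. Using~\eqref{eq:key} again, $t\le0.1263/(1-2.6134/3.5)<1/2$.

Given $p$ and a number $\gamma\in[\gamma_m,1.424]$, choose
\begin{equation}\label{eq:choice}
r^2=\frac{s-1/2}p-2,\qquad N=\frac{s+3/4}{5-\gamma},\qquad\nu=\gamma N .
\end{equation}
Then~\eqref{eq:t} applies, and $1<\nu<s/2$. Therefore
\[
(s+t)(s+\nu)\le s\left(s+\nu+\tfrac34\right)=5sN .
\]
Since $k^{-2}+2=(s+t)/t$, the second entry of $L_1(\nu,N)$ is at least $t/5$. So $L\ge t/5$ as soon as
\begin{equation}\label{eq:goal}
\ln t+\ln M\le\ln(5/2)=0.916\ldots
\end{equation}

\textit{Case 2}: $m\le17$.\\
Divide the dimensions into the five groups of Table~\ref{tab}. In each group, $p$ and $\gamma$ are valid for the smallest dimension, and hence for all. Let $K=1$ in rows that use Theorem~\ref{thm:upper}(a), and $K=m$ in rows that use (b). In the first two rows $r^2\ge8.5>2.8^2$. In the last three, $e^{r^2/2}$ exceeds $1180$, $4800$ and $9000$ respectively, so it exceeds $30m^2$.

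By~\eqref{eq:t}, the left side of~\eqref{eq:goal} is at most
\[
F(s)=B(s)+\ln M,\qquad B(s)=\ln\big(3.15\,K(r^2+2)\,r\varphi(r)\big).
\]
Because $\nu-1\ge\ln N$, this increases with $m$ within a group, so we take the largest $m$ of each group. The table shows that $F(4)\le0.9$. Also,
\[
F'(s)=\frac1{s-\frac12}+\frac1{2(s-\frac12-2p)}-\frac a{s+\frac34}-\Delta,
\qquad\Delta=\frac1{2p}-\frac{(a+1)\gamma}{5-\gamma}.
\]
For $s\ge4$ the two positive terms sum to less than $0.47$, which is below $\Delta$ in the first four rows. In the last row they sum to less than $1.5/(s-1)<a/(s+\frac34)$, and $\Delta>0$. Thus $F$ decreases, and~\eqref{eq:goal} holds.

\begin{table}[ht]
\caption{The quantities in Case 2. $B$ and $\ln M$ are evaluated at $s=4$ and rounded up; $\Delta$ is rounded down.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$m$ & Theorem~\ref{thm:upper} & $p$ & $\gamma$ & $B$ & $\ln M$ & $\Delta$\\\hline
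1--2 & (a) & $1/3$ & 1.424 & $-0.600$ & 1.500 & 0.70\\
3 & (a) & $1/3$ & 1.315 & $-0.600$ & 1.357 & 0.60\\
4--6 & (b) & $13/60$ & 1.282 & $-0.949$ & 1.817 & 0.92\\
7--11 & (b) & $31/168$ & 1.218 & $-1.499$ & 2.191 & 0.61\\
12--17 & (b) & $9/52$ & 1.163 & $-1.591$ & 2.364 & 0.009\\\hline
\end{tabular}
\end{table}

\textit{Case 3}: $m\ge18$ and $s\le12.5$.\\
Use Theorem~\ref{thm:upper}(c) and $\gamma=1.128>\gamma_{18}$. By~\eqref{eq:Dc1} and~\eqref{eq:t}, the left side of~\eqref{eq:goal} is at most
\[
F(s)=\ln\frac{\pi(r^2+2)}{\sqrt2}-a\,\mathcal E(r^2/m)+(a+1)(\nu-1)-a\ln N .
\]
This is convex for $s\ge4$, because $\mathcal E$ is concave and $\ln(s-\frac12)-a\ln(s+\frac34)$ is convex there. At $s=4$ we have $r^2/m\ge89/144$, and at $s=12.5$ we have $r^2=3m-11$. Substitution gives
\begin{align*}
F(4)&\le\ln(m-3)+1.05-0.169\,m,\\
F(12.5)&\le\ln(m-3)+10.26-0.685\,m .
\end{align*}
Both right sides decrease for $m\ge18$ and are less than $0.72$ at $m=18$. So~\eqref{eq:goal} holds.

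\textit{Case 4}: $m\ge18$ and $s>12.5$.\\
Keep the same $p$ and $r$. We apply Theorem~\ref{thm:pack} with $\rho^2=ms/6$ and $u=2/3$. Here
\[
r^2-\rho^2=\frac{(m-9)s}{12}-\frac{m+13}8\ge\frac{11(m-12)}{12}>1,
\qquad\frac{r^2}{r^2-m}\le\frac{3m-11}{2m-11}\le1.72 .
\]
By~\eqref{eq:Dc2} and~\eqref{eq:t}, the left side of~\eqref{eq:cond} is at most
\[
\frac{m-3}6\sqrt{2\pi}\,\frac{r^2}{r^2-m}\,e^{-(r^2-\rho^2)/2}\le0.72\,(m-3)\,e^{-11(m-12)/24}<1 .
\]
Thus~\eqref{eq:cond} holds, and it implies $k^2<10^{-3}$. Since $n\ge m/3+1\ge7$,
\[
L_2(\rho,u)\ge\frac{2/3-(2/3)^7}{3}\cdot\frac{k^2s}{1+10k^2}\ge\frac{0.2026\,t}{1.01}>\frac t5 .
\]
This completes the proof of the factor $5$.

\textit{Large $m$.} Take any sequence of parameters with $m\to\infty$. Passing to a subsequence, either $k$ is bounded away from zero, or $k\to0$ and $s\to s_\infty\in[0,\infty]$.

Suppose $k$ is bounded away from zero. Erez, Litsyn and Zamir~\cite{ELZ} construct lattices that are good for both quantization and Gaussian coding. Suitably scaled, they have $P_\Lambda\to1$ and $\Pr(Z\notin\mathcal V)\to0$. The decoder $g_\Lambda$ minimizes the first integrand in~\eqref{eq:fold}, so it is no worse than the nearest-point decoder, whose error is at most $2|Z|\mathbf 1_{Z\notin\mathcal V}$. Hence $D_\Lambda\to0$ and $\Jq\le(1+o(1))k^2$.

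It is therefore enough to show that $\min\{\Jl,k^2\}\le\frac52L_0$. Define $z$ by $(1+z)(1+\sigma^{-2})=5/2$. If $k^2\le z$, then $k^2\le\frac52L_0$. If $k^2\ge2/3$ or $\sigma^2\le3/2$, one of the first two entries of~\eqref{eq:lin} suffices. Otherwise $1/2<z<k^2<2/3$. The ratio of the third entry of~\eqref{eq:lin} to $L_0$ decreases in $k$. At $k^2=z$ it is at most $5/2$ exactly when
\[
\sigma^2=\frac{1+z}{3/2-z}\le4z-\frac1{4z}.
\]
This holds at $z=1/2$ and at $z=2/3$. It holds in between because the left side is convex and the right side is concave.

Now suppose $k\to0$. If $s_\infty\le3/2$, use $L_0\ge t/(1+s)$. Otherwise use Theorem~\ref{thm:upper}(c) with $r^2=(s-t)/p-2\sim ms/4$.

If $3/2<s_\infty\le5$, take $\nu=es_\infty/4\in(1,3.4)$ and $N=\nu/\gamma_m$. By~\eqref{eq:Dc1}, \eqref{eq:M} and~\eqref{eq:t},
\[
\ln(tM)\le a(\nu-1-2\ln\nu)+o(m)\to-\infty .
\]
Hence $t/L_1\le1+4/e+o(1)$, and $1+4/e<5/2$.

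If $s_\infty>5$, take $\rho^2=0.22\,ms$ and $u=0.95$. By~\eqref{eq:Dc1} and~\eqref{eq:t}, $k^2=O(me^{-r^2/2})$, so~\eqref{eq:cond} holds for large $m$. Since $n\ge0.28\,m$, we get $L_2\ge(0.418-o(1))t$. This proves the second assertion.

\textit{The bound $1.9$.} We first show that every lattice has $P_\Lambda+D_\Lambda\ge1$. With a uniformly random shift, $X-X_0$ is centered and independent of $(X_0,Z)$. The rate-distortion bound, applied conditionally on the shift, gives
\[
P_\Lambda+D_\Lambda=\|X_0-\widehat X\|^2\ge\frac{\sigma^2}{1+\sigma^2+P_\Lambda}
\]
for every $\sigma$. Let $\sigma\to\infty$. It follows that $\Jq\ge1/2$ at $k^2=1/2$.

At $k^2=1/2$ and $\sigma=1.3$, put $b=\lambda\sigma$ and $b'=\sigma-b$. The linear strategy with the best $\beta$ costs $b'^2/2+b^2/(1+b^2)$. This exceeds $1/2$, because $bb'\le0.4225$ and so $(1+b^2)(1+b'^2)=(1-bb')^2+1.69>2$.

Finally we use the dirty-paper strategy of~\cite{GS,GWS}. Let $S=\lambda S_0$ with $S_0\sim\mathcal N(0,\sigma^2)$, let $V$ be an independent centered Gaussian, and put $T=V+\alpha S$ and $Y=S+V+Z$, all scalar. If $I(T;Y)>I(T;S)$, then as $m\to\infty$ that strategy achieves $P=(1-\lambda)^2\sigma^2+\E V^2$ and $D=\mathrm{Var}(S+V\mid T,Y)$. Take $\lambda=12/13$, $\E V^2=0.37$ and $\alpha=0.64$. Then $I(T;Y)-I(T;S)>\frac12\ln(1.039/1.029)>0$, $P=0.38$ and $D<0.068$. So $\Jm<0.26<0.5/1.9$ for large $m$.
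\end{IEEEproof}

\section{Quantization attains the optimal cost as $k\to0$, uniformly in the length}\label{sec:small}
We now allow any codebook in place of a lattice. Put $\ell=\ln(1/k^2)$.

\begin{definition}[Code and its distortion]
A nonempty set $C\subset\R^m$ is an \emph{$\epsilon$-code} if there are disjoint Borel sets $A_c$ with $\Pr(c+Z\notin A_c)\le\epsilon$ for every $c\in C$. Let $P^*(\sigma,\epsilon)$ be the infimum of $\frac1m\E\,d(X_0,C)^2$ over all $\epsilon$-codes.
\end{definition}

For $\epsilon<1/2$, testing between two codewords shows that they are at least $2Q^{-1}(\epsilon)$ apart. Translates of codes are codes, and a Gaussian law is a mixture of translates of any narrower one. Hence $P^*$ is nondecreasing in $\sigma$.

\begin{theorem}\label{thm:small}
As $k\to0$,
\[
\Jm=\left(1+O\Big(\frac{\ln\ell}\ell\Big)\right)k^2P^*(\sigma,k^2),
\]
uniformly over all $m\ge1$ and $\sigma>0$. A cost within the same factor of $\Jm$ is attained by a strategy that moves $X_0$ to the nearest point of a $k^2$-code.
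\end{theorem}
\begin{IEEEproof}
All implied constants are absolute. We first show that, for $\lambda\ge1$,
\begin{equation}\label{eq:dilate}
P^*\big(\lambda\sigma,(4\epsilon)^{(1+\lambda^2)/2}\big)\le\lambda^2P^*(\sigma,\epsilon).
\end{equation}
Let $\mathcal Th(y)=\E h(y/\lambda+\sqrt{1-\lambda^{-2}}\,Z)$. Nelson's hypercontractive inequality~\cite{Nel} says that $\mathcal T$ is a contraction from $L^2$ to $L^{1+\lambda^2}$ of the standard Gaussian measure. Given an $\epsilon$-code $C$, assign to $\lambda c$ the set $\{y:\mathcal T\mathbf 1_{A_c}(y)>1/2\}$. These sets are disjoint. With $B=\{z:c+z\notin A_c\}$, the error probability at $\lambda c$ is $\Pr(\mathcal T\mathbf 1_B(Z)\ge1/2)\le(2\sqrt\epsilon)^{1+\lambda^2}$. This proves~\eqref{eq:dilate}.

Put $\epsilon_-=k^2\ell^{-3}$ and $\epsilon_+=5k^2\ell^5$. The solution of $(4\epsilon_+)^{(1+\lambda^2)/2}=\epsilon_-$ has $\lambda^2=1+O(\ln\ell/\ell)$. By~\eqref{eq:dilate} and monotonicity in $\sigma$,
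\begin{equation}\label{eq:stable}
P^*(\sigma,\epsilon_+)\le P^*(\sigma,k^2)\le P^*(\sigma,\epsilon_-)\le\big(1+O(\ln\ell/\ell)\big)P^*(\sigma,\epsilon_+).
\end{equation}
Let $R=4\sqrt{m\ell}$. By Gaussian concentration, $\Pr(|Z|\ge R)\le e^{-(R-\sqrt m)^2/2}\le k^9$.

\textit{Case 1}: $\sigma^2\ge1/\ell$.\\
Here $\Jm\ge k^2/(4\ell)$ by~\eqref{eq:L0}, so a term $O(k^2\ell^{-2})$ is $O(\Jm/\ell)$.

For the upper bound, quantize with an $\epsilon_-$-code. Let the second controller output $c$ if $Y\in A_c$ and $|Y-c|<R$, and output $Y$ if there is no such $c$. The error is at most $|Z|+R$, and it is zero if $Y\in A_X$ and $|Z|<R$. Thus
\[
mD\le4R^2\epsilon_-+4\,\E\big[|Z|^2\mathbf 1_{|Z|\ge R}\big]=O(mk^2\ell^{-2}),
\]
and $\Jm\le k^2P^*(\sigma,\epsilon_-)+O(k^2\ell^{-2})$.

For the lower bound, take any strategy of finite cost $J$ and put
\[
\tau=\ell^3mJ,\qquad\delta^2=\frac{mJ}{k^2\ell^2},\qquad G=\{x:\risk(x)\le\tau\}.
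\]
By Markov's inequality, $\Pr(X\notin G)\le\ell^{-3}$. Let $C_0$ be a maximal $\delta$-separated subset of $G$. Extend it to a set $C$ by adding a maximal family of points, each at distance at least $2R$ from all other points of $C$. To $c\in C_0$ assign the set
\[
A_c=\{y:|g(y)-c|<\delta/2,\ |y-c|<R\}.
\]
To each added point assign the open ball of radius $R$ around it. These sets are disjoint. Each error probability is at most $4\tau/\delta^2+k^9\le\epsilon_+$, so $C$ is an $\epsilon_+$-code.

By maximality, $d(X_0,C)\le2R$ always, and $d(X_0,C)\le|X-X_0|+\delta$ when $X\in G$. Hence
\[
k^2P^*(\sigma,\epsilon_+)\le k^2\big(\sqrt P+\delta/\sqrt m\big)^2+64k^2\ell^{-2}\le(1+1/\ell)^2J+64k^2\ell^{-2}.
\]
Let $J\downarrow\Jm$ and use~\eqref{eq:stable}.

\textit{Case 2}: $\sigma^2<1/\ell$.\\
The code $\{0\}$ costs $k^2\sigma^2$, and $\Jm\ge(1-O(1/\ell))k^2\sigma^2$ by~\eqref{eq:L0}. Apply~\eqref{eq:dilate} with $\lambda=1/(\sigma\sqrt\ell)$, and then Case 1 at variance $1/\ell$. This gives
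\[
1\ge\frac{P^*(\sigma,k^2)}{\sigma^2}\ge\ell\,P^*(\ell^{-1/2},\epsilon_+)=1-O(\ln\ell/\ell),
\]
which completes the proof.
\end{IEEEproof}

When the densest sphere packing is known, the theorem becomes explicit. For a centered body $A\subset\R^m$, let $G(A)=\frac1m\mathrm{vol}(A)^{-1-2/m}\int_A|x|^2dx$ be its normalized second moment.

\begin{corollary}
Fix $m$, and let $k\to0$ with $\sigma^2/\ell\to\infty$. If a lattice $\Lambda$ with Voronoi cell $\mathcal V$ gives a densest sphere packing of $\R^m$, then $\limsup\Jq/\Jm\le G(\mathcal V)/G(\mathrm{ball})$. For $m=2$ the hexagonal lattice is asymptotically optimal among all strategies, and
\[
\Jm\sim\frac{10}9\,k^2\ln\frac1k .
\]
\end{corollary}
\begin{IEEEproof}
Let $r=Q^{-1}(k^2)$, so $r^2\sim2\ell$. Scale $\Lambda$ to have packing radius $r$, and let $V$ be its covolume. Rescaling it to packing radius $\sqrt{2\ell+2\ln\ell}\sim r$ makes $D_\Lambda=o(k^2)$, by~\eqref{eq:union}. Hence $\Jq\le(1+o(1))k^2G(\mathcal V)V^{2/m}$.

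Every $k^2$-code lies in a maximal $2r$-separated set $C$. The law of $X_0/\sigma$ is a fixed mixture of uniform laws on boxes. So $X_0$ is uniform on a random box whose sides, divided by $r$, tend to infinity. For a box of volume $B$, only points of $C$ within distance $2r$ of the box can be nearest points. Their number $n$ is at most $(1+o(1))B/V$, uniformly in $C$, since otherwise periodic repetition would give a packing denser than $\Lambda$.

Compare each nearest-point cell with a ball of equal volume, and use Jensen's inequality. The mean of $d(x,C)^2/m$ over the box is then at least $G(\mathrm{ball})(B/n)^{2/m}$. For $m=2$, Fejes T\'oth's theorem on sums of moments~\cite{FT} gives this inequality with the regular hexagon in place of the ball. Now apply Theorem~\ref{thm:small}. The constant comes from the mean $5r^2/9$ of $|x|^2$ over a regular hexagon of inradius $r$.
\end{IEEEproof}

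By the theorems of Hales~\cite{Hales} and Viazovska~\cite{Via}, the face-centered cubic lattice and $E_8$ give densest packings. Their normalized second moments are $2^{-11/3}$ and $929/12960$~\cite{CS}. In the limit of the corollary they are therefore within factors $1.024$ and $1.018$ of the optimal cost for $m=3$ and $m=8$.

\section{Discussion and conclusions}\label{sec:conc}
We have not found the best constant in Theorem~\ref{thm:main}. The supremum of $\min\{\Jl,\Jq\}/\Jm$ lies between $1.9$ and $5$, and between $1.9$ and $5/2+o(1)$ for large $m$. The lower figure concerns $\Jq$ as defined here, with a decoder that ignores the law of $X_0$. It comes from a dirty-paper strategy, so it is no obstacle for the larger class of such strategies, which Grover, Park and Sahai~\cite{GPS} suggest may be optimal at finite lengths.

For small $k$, Theorem~\ref{thm:small} shows that no such enlargement can gain more than a factor $1+o(1)$ over plain quantization, in any dimension. What remains in that regime is to find the channel code that best quantizes a Gaussian vector. We do not know whether lattices achieve this for large $\sigma$ in any given dimension above two.

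\appendices
\section{Proof of Lemma~\ref{lem:noise}}
For $x>0$, let $(W,T)$ have joint density $M_x(2\pi)^{-a}e^{-\tau}$ on the set
\[
\{(w,\tau)\in\R^m\times\R:\ \tau>\max(x,|w|^2/2)\},
\]
where $M_x$ is the normalizing constant. The density of $W$ is $M_x(2\pi)^{-a}e^{-\max(x,|w|^2/2)}\le M_xf_Z(w)$. The density of $T$ is
\[
q(\tau)=\frac{M_x\tau^ae^{-\tau}}{\Gamma(a+1)},\qquad\tau\ge x .
\]
Given $T$, the vector $W$ is uniform on the centered ball of radius $\sqrt{2T}$. Hence $\|W\|^2=\bar\tau/(a+1)$, where $\bar\tau=\E T$. As $x$ runs over $(0,\infty)$, $\bar\tau$ runs continuously from $a+1$ to $\infty$. Choose $x$ so that $\|W\|^2=\nu$.

Given $W$, the variable $T-\max(x,|W|^2/2)$ is exponential with mean one. So $h(W)=a\ln(2\pi)-\ln M_x+\bar\tau-1$. Writing $h(W)=a\ln(2\pi eN_x)$, we obtain
\begin{equation}\label{eq:ident}
\ln M_x=(a+1)(\nu-1)-a\ln N_x,\qquad a\ln\frac{\gamma_mN_x}\nu=-1-\ln q(\bar\tau).
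\end{equation}

We claim that $q(\bar\tau)\le1/e$ for every $x$. Since $\frac d{dx}\ln M_x=q(x)$ and $\frac d{dx}\bar\tau=q(x)(\bar\tau-x)$,
\[
\frac d{dx}\ln q(\bar\tau)=q(x)\big(1-\chi(\bar\tau)\big),\qquad\chi(\tau)=(\tau-x)(1-a/\tau).
\]
The function $\chi$ is convex, and integration by parts gives $\E\chi(T)=-\int_x^\infty(\tau-x)q'(\tau)\,d\tau=1$. By Jensen's inequality $\chi(\bar\tau)\le1$, so $q(\bar\tau)$ is nondecreasing in $x$. The density of $T-x$ is proportional to $(1+v/x)^ae^{-v}$ on $v>0$. As $x\to\infty$, dominated convergence gives $\bar\tau-x\to1$ and $q(\bar\tau)\to1/e$. This proves the claim.

By~\eqref{eq:ident}, $N_x\ge\nu/\gamma_m\ge N$, and therefore $M_x\le M$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Wit} H.~S. Witsenhausen, ``A counterexample in stochastic optimum control,'' \emph{SIAM J. Control}, vol.~6, 1968.
\bibitem{MS} S.~K. Mitter and A.~Sahai, ``Information and control: Witsenhausen revisited,'' in \emph{Learning, Control and Hybrid Systems}. Springer, 1999.
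\bibitem{GS} P.~Grover and A.~Sahai, ``Witsenhausen's counterexample as assisted interference suppression,'' \emph{Int. J. Syst., Control Commun.}, vol.~2, 2010.
\bibitem{GWS} P.~Grover, A.~B. Wagner and A.~Sahai, ``Information embedding and the triple role of control,'' arXiv:1306.5018.
\bibitem{GPS} P.~Grover, S.~Y. Park and A.~Sahai, ``The finite-dimensional Witsenhausen counterexample,'' arXiv:1003.0514.
\bibitem{AJ} A.~Ajorlou and A.~Jadbabaie, ``Local optimality of almost piecewise-linear quantizers for Witsenhausen's problem,'' arXiv:1604.03806.
\bibitem{LL} Y.~Lu and T.~Li, ``Linear optimality in the Witsenhausen's counterexample,'' arXiv:2610.25853.
\bibitem{QSDL} T.~Quartz, I.~O. Shevchenko, H.~De Sterck and J.~Liu, ``Optimal transport, signaling structure and global bounds for Witsenhausen's counterexample,'' arXiv:2612.29310.
\bibitem{Bli} H.~F. Blichfeldt, ``The minimum value of quadratic forms, and the closest packing of spheres,'' \emph{Math. Ann.}, vol.~101, 1929.
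\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed. Springer, 1999.
\bibitem{Sie} C.~L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol.~46, 1945.
\bibitem{Ord} O.~Ordentlich, ``The Voronoi spherical CDF for lattices and linear codes: New bounds for quantization and coding,'' arXiv:2506.19791.
\bibitem{Dytso} A.~Dytso, R.~Bustin, D.~Tuninetti, N.~Devroye, H.~V. Poor and S.~Shamai, ``On communication through a Gaussian channel with an MMSE disturbance constraint,'' arXiv:1603.07628.
\bibitem{ELZ} U.~Erez, S.~Litsyn and R.~Zamir, ``Lattices which are good for (almost) everything,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Nel} E.~Nelson, ``The free Markoff field,'' \emph{J. Funct. Anal.}, vol.~12, 1973.
\bibitem{FT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}. Springer, 1953.
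\bibitem{Hales} T.~C. Hales, ``A proof of the Kepler conjecture,'' \emph{Ann. of Math.}, vol.~162, 2005.
\bibitem{Via} M.~S. Viazovska, ``The sphere packing problem in dimension 8,'' \emph{Ann. of Math.}, vol.~185, 2017.
\end{thebibliography}
\end{document}
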